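\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Sn{{\mathbb S^n}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\K{{\mathcal K}}
\def\e{\varepsilon}
\def\per{\textnormal{Per}}
\def\dv{\textnormal{div}}
\def\Ric{\textnormal{Ric}}

\begin{document}

\title{A sharp cubic inequality and the Minkowski inequality for nearly spherical sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\int \Delta u\,|\nabla u|^2\le \frac{2(n-1)}{3n}\int|\nabla u|^2$ for every function with $\Delta u\le 1$ on a closed $n$-manifold of nonnegative Ricci curvature, and that the constant is optimal. On the sphere this settles a conjecture of Glaudo, with two thirds of the conjectured constant. We also show, in every dimension, that the sharp Minkowski inequality for the positive part of the mean curvature holds for all $C^1$-perturbations of a ball, and we find the optimal constant in its stability estimate. The proofs use a family of obstacle problems and the monotonicity of torsional rigidity.
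\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, let $\Omega\subset\R^{n+1}$ be a bounded domain of class $C^2$, and let $H$ be the sum of the principal curvatures of $\partial\Omega$, so that $H=n$ for the unit ball $B$. For convex $\Omega$, Minkowski's inequality reads
\begin{equation}\label{mink}
\int_{\partial\Omega}H\ \ge\ Q(\per(\Omega)),\qquad\hbox{where } Q(P):=n\,\sigma^{\frac1n}P^{\frac{n-1}{n}}\hbox{ and }\sigma:=|\Sn|.
\end{equation}
We are interested in {\it nearly spherical} sets, that is
\begin{equation}\label{graph}
\Omega=\{rx:\ x\in\Sn,\ 0\le r<e^{u(x)}\},\qquad u\in C^2(\Sn),\qquad \max\{|u|,|\nabla u|\}\le\e .
\end{equation}
No bound on $\nabla^2u$ is assumed.

\medskip

For the isoperimetric inequality, a second order Taylor expansion gives both validity and stability in this class \cite{Fug89}. For \eqref{mink} it does not. Formally, after a rescaling, the difference of the two sides is
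\begin{equation}\label{formal}
\frac{n-1}{2}\int_{\Sn}\big(|\nabla u|^2-nu^2\big)-\frac12\int_{\Sn}\Delta u\,|\nabla u|^2+\dots,
\end{equation}
and the cubic term can dominate the quadratic one however small $\e$ is. Indeed \eqref{mink} is false for general nearly spherical sets \cite{Gla22}, \cite{CEK}. Mean convexity amounts at leading order to the one-sided bound $\Delta u\le n$. The pointwise consequence $\int\Delta u|\nabla u|^2\le n\int|\nabla u|^2$ is too weak to give \eqref{formal} a sign. Glaudo \cite{Gla22} conjectured the inequality which exactly balances the two gradient terms, namely that
\begin{equation}\label{conj}
\Delta u\le1\ \hbox{ on }\Sn\qquad\hbox{implies}\qquad \int_{\Sn}\Delta u\,|\nabla u|^2\le\frac{n-1}{n}\int_{\Sn}|\nabla u|^2 .
\end{equation}

\medskip

We prove \eqref{conj} with a smaller constant, which turns out to be the best one. The gain is what yields stability in \eqref{mink}. The next statement collects Theorem~\ref{thm:cubic}, Theorem~\ref{thm:stab}, Corollary~\ref{cor:mink} and the examples of Appendix~\ref{ap:ex}. We write $H^\pm:=\max\{\pm H,0\}$.

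\begin{THM}\label{main}
Let $n\ge2$. There are $\e_0>0$ and $C>0$, depending only on $n$, such that the following holds.
\begin{itemize}
\item[(a)] If $M$ is a closed Riemannian $n$-manifold with $\Ric\ge0$, and $u\in C^2(M)$ satisfies $\Delta u\le1$, then
$$
\int_M\Delta u\,|\nabla u|^2\le\frac{2(n-1)}{3n}\int_M|\nabla u|^2 .
$$
\item[(b)] Every set \eqref{graph} with $\e\le\e_0$ satisfies $\int_{\partial\Omega}H^+\ge Q(\per(\Omega))$, with equality only for balls. If moreover $|\Omega|=|B|$ and the barycenter of $\Omega$ is the origin, then
$$
\int_{\partial\Omega}H^+-Q(\per(\Omega))\ \ge\ \Big(\frac{n-1}{6}-C\e^{1/3}\Big)\int_{\Sn}|\nabla u|^2+(1-C\e)\int_{\partial\Omega}H^- .
$$
\item[(c)] The constant $\frac{2(n-1)}{3n}$ is optimal on every such $M$. The constant $\frac{n-1}6$ is optimal, already among mean convex sets.
\end{itemize}
\end{THM}

We now compare these results with earlier work and describe the argument.

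\medskip

{\bf Minkowski's inequality without convexity.} Guan and Li \cite{GuaLi09} proved \eqref{mink} for star-shaped mean convex sets. For outward minimizing sets it is due to Huisken and rests on the weak inverse mean curvature flow \cite{HuiIlm01}; see \cite{FreSch14}, and see \cite{AFM22} for a proof by nonlinear potential theory. The version with $|H|$ was studied in \cite{DHMT16}, and has very recently been proved for all closed embedded surfaces in $\R^3$ \cite{LiLi26}, \cite{R3a}, \cite{R3b}. The version with $H^+$ is stronger, and it fails in general, as one sees by removing many small balls from a ball. For nearly spherical sets, Glaudo \cite{Gla22} proved it up to an arbitrarily small loss in the constant, and without loss under axial symmetry. Theorem~\ref{main}(b) removes both the loss and the symmetry. We do not settle whether \eqref{mink} holds for all mean convex domains when $n\ge3$.

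\medskip

{\bf Stability.} In \cite{Gla22} sharp stability is obtained for the weaker inequality which compares $\int H^+$ with the volume. When one compares with the perimeter, even \eqref{conj} would leave no margin in \eqref{formal} at high frequencies. For perturbations that are small in $C^2$ the cubic term is negligible, and spherical harmonics of degree two give the stability constant $\frac{(n-1)(n+2)}{4(n+1)}$. By Theorem~\ref{main} the constant for mean convex $C^1$-perturbations is strictly smaller. It is approached by balls from which a small cap has been cut off.

\medskip

{\bf Obstacle problems.} Given $u$ with $\Delta u\le1$, let $u_s$ be the least function above $u$ with $\Delta u_s\le s$. As $s$ decreases from $1$ to $0$, this family raises $u$ to a constant, and it moves only where $\Delta u_s=s$. Let $m(s)$ be the rate at which $\int u_s$ grows. Bochner's formula gives
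$$
\int|\nabla u|^2=2\int_0^1s\,m(s)\,ds\qquad\hbox{and}\qquad\int\Delta u\,|\nabla u|^2\le\frac{2(n-1)}n\int_0^1s^2m(s)\,ds,
$$
which already proves \eqref{conj}. Next, $m(s)$ is the torsional rigidity of $\{u_s>u\}$. These sets are nested, so $m$ is monotone, and this produces the factor $\frac23$. The family $u_s$ is classical: it is an instance of partial balayage \cite{GusSak94}, \cite{GusRoo18}, and the appearance of the torsion function as its derivative is familiar from Hele-Shaw flow. Nested sets of prescribed mean curvature were used in \cite{BGT87}. Our contribution is to evaluate the cubic functional along this family. The treatment of low frequencies in (b) follows Fuglede \cite{Fug89}.

\medskip

The paper is organized as follows. Section~\ref{sec:pre} introduces the obstacle problem, for the Laplacian and the mean curvature operator at once. In Section~\ref{sec:en} we compute the two energies along the family. Section~\ref{sec:mon} compares the rate $m$ with torsional rigidity and proves Theorem~\ref{main}(a). Section~\ref{sec:mink} proves Theorem~\ref{main}(b), and Appendix~\ref{ap:ex} gives the examples for Theorem~\ref{main}(c).

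\section{Preliminaries and an obstacle problem}\label{sec:pre}

\subsection{Notations}
Throughout, $M$ is a closed connected Riemannian $n$-manifold and $u\in C^2(M)$ is fixed. (For Theorem~\ref{main}(a) one adds over the components.) Integrals with no indicated domain are over $M$. We treat two cases in parallel.
\begin{itemize}
\item[(I)] $\Ric\ge0$, $f(\xi):=\frac12|\xi|^2$ and $\Lambda:=1$.
\item[(II)] $M=\Sn$, $|\nabla u|\le\e\le\frac12$, $f(\xi):=\sqrt{1+|\xi|^2}-1$ for $|\xi|\le1$, and $\Lambda:=(1+\e^2)^{3/2}$. For $|\xi|>1$ we extend $f$ as a smooth function of $|\xi|$ whose Hessian lies between two positive multiples of the identity. Lemma~\ref{lem:obs} will show that the extension plays no role.
\end{itemize}
Observe that
\begin{equation}\label{ell}
\Lambda^{-1}I\le D^2f(\xi)\le I
\end{equation}
for all $\xi$ in case (I), and for $|\xi|\le\e$ in case (II). We define
$$
Lv:=\dv\,Df(\nabla v)=D^2f(\nabla v):\nabla^2v,\qquad \A(v):=\int f(\nabla v),\qquad \K(v):=\int f(\nabla v)\,Lv .
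$$
We also fix an exponent $p>\max\{n,4\}$, so that $W^{2,p}(M)$ embeds compactly in $C^1(M)$.

\subsection{First variations}
The curvature assumption is used only in the following lemma.

\begin{lem}\label{lem:var}
Let $v,\phi\in W^{2,p}(M)$ with $\phi\ge0$, and set $v_t:=v+t\phi$. In case (II) assume $|\nabla v_0|,|\nabla v_1|\le\frac12$. Then
\begin{align}
\A(v_0)-\A(v_1)&=\int_0^1\!\!\int\phi\,Lv_t\,dt,\label{varA}\\
\K(v_0)-\K(v_1)&\le\frac{n-1}n\int_0^1\!\!\int\phi\,(Lv_t)^2\,dt.\label{varK}
\end{align}
\end{lem}

\begin{proof}
All terms are continuous under convergence in $W^{2,p}$. Smoothing by the heat semigroup, we may assume that $v$ and $\phi\ge0$ are smooth, with $|\nabla v_t|<1$ in case (II). Then \eqref{varA} follows by integration by parts.

In case (I), integration by parts and Bochner's formula give
\begin{align*}
\frac{d}{dt}\K(v_t)&=\int\phi\Big(\frac12\Delta|\nabla v_t|^2-\nabla\Delta v_t\cdot\nabla v_t-(\Delta v_t)^2\Big)\\
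&=\int\phi\Big(|\nabla^2v_t|^2+\Ric(\nabla v_t,\nabla v_t)-(\Delta v_t)^2\Big).
\end{align*}
Since $|\nabla^2v_t|^2\ge\frac1n(\Delta v_t)^2$, we obtain \eqref{varK}.

In case (II), let $\Sigma_t$ be the graph of $v_t$ in the product $\Sn\times\R$. Denote by $\nu$ its upward unit normal and by $I\!I$ its second fundamental form, and set $W:=\sqrt{1+|\nabla v_t|^2}$. The mean curvature of $\Sigma_t$ is $\mathsf h=-Lv_t$, its area element is $W$, and its normal velocity is $\phi/W$. As $\int Lv_t=0$, we have $\K(v_t)=-\int_{\Sigma_t}\mathsf h$. The first variation of the total mean curvature yields
$$
\frac{d}{dt}\K(v_t)=\int_{\Sigma_t}\big(|I\!I|^2+\Ric_{\Sn\times\R}(\nu,\nu)-\mathsf h^2\big)\frac{\phi}{W}\ \ge\ -\frac{n-1}n\int\phi\,(Lv_t)^2 ,
$$
and \eqref{varK} follows again.
\end{proof}

\subsection{The obstacle problem}

\begin{DEF}\label{def:obs}
For $s>0$, let $u_s$ be a minimizer of
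$$
\A(v)+s\int v\qquad\hbox{among } v\in H^1(M)\hbox{ with } v\ge u .
$$
We set $N_s:=\{u_s>u\}$ and $V(s):=\int(u_s-u)$.
\end{DEF}

A minimizer exists by the direct method, and it is unique by part (1) below. The following properties are standard, see \cite{KinSta80}. We include the short proofs.

\begin{lem}\label{lem:obs}
Let $c>0$ and $s\in(0,c]$.
\begin{enumerate}
\item $u_s$ is the least $v\in H^1(M)$ such that $v\ge u$ and $Lv\le s$ weakly. In particular $u\le u_s\le\max u$, and $u_s=u$ if $Lu\le s$. For $r<s$ we have $u_s\le u_r$ and $N_s\subset N_r$.
\item In case (II), $|\nabla u_s|\le\e$.
\item $\|Lu_s\|_{L^\infty}$ and $\|u_s\|_{W^{2,p}}$ are bounded independently of $s\in(0,c]$.
\item $N_s$ is open and $Lu_s=s$ a.e.\ in $N_s$. Almost everywhere in $M\setminus N_s$ we have $\nabla u_s=\nabla u$ and $Lu_s=Lu$. Moreover
\begin{equation}\label{contact}
|M\setminus N_s|\ge\frac{s\,|M|}{s+\|Lu\|_{L^\infty}} .
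\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
1. Upward variations give $Lu_s\le s$. Suppose that $v\ge u$ and $Lv\le s$, and let $\zeta:=(u_s-v)^+$. Since $u_s-t\zeta\ge u$ for $t\in[0,1]$,
$$
\int Df(\nabla u_s)\cdot\nabla\zeta+s\int\zeta\ \le\ 0\ \le\ \int Df(\nabla v)\cdot\nabla\zeta+s\int\zeta .
$$
By the uniform convexity of $f$, $\zeta$ is constant. The first inequality then forces $\zeta=0$. The remaining claims in (1) follow by taking $v=\max u$, $v=u$ and $v=u_r$.

\medskip

2. Let $x,y\in\Sn$ be at distance $\theta$. There is a rotation $R$ with $Rx=y$ which moves no point by more than $\theta$. Then $v:=u_s\circ R+\e\theta$ satisfies $v\ge u$ and $Lv\le s$. Hence $u_s\le v$, and so $u_s(x)\le u_s(y)+\e\theta$.

\medskip

3. Let $k:=c+\|Lu\|_{L^\infty}$ and $J(v):=\A(v)+s\int v+k\int(u-v)^+$. For any $v\in H^1(M)$, convexity gives
$$
\A(\max\{u,v\})-\A(v)=\A(u)-\A(\min\{u,v\})\le-\int(u-v)^+Lu .
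$$
Thus $J(\max\{u,v\})\le J(v)$, and $u_s$ minimizes $J$ on all of $H^1(M)$. It follows that $s-k\le Lu_s\le s$. The operator $L$ is uniformly elliptic, so the De Giorgi--Nash estimate for the derivatives of $u_s$ gives a $C^{1,\alpha}$ bound. The Calder\'on--Zygmund estimate then gives the $W^{2,p}$ bound; see \cite[Chapters 8, 9 and 13]{GilTru}.

\medskip

4. By Step 3, $u_s$ is continuous. Hence $N_s$ is open, and variations of both signs are allowed there. The first and second derivatives of $u_s-u\in W^{2,p}$ vanish a.e.\ on its zero set. Finally \eqref{contact} follows from $0=\int Lu_s=s|N_s|+\int_{M\setminus N_s}Lu$.
\end{proof}

\section{Energies Along the Obstacle Family}\label{sec:en}

Here we express $\A(u_s)$, and bound $\K(u_s)$, in terms of the single function $V$.

\begin{thm}\label{thm:en}
The function $V$ is nonincreasing and locally Lipschitz on $(0,\infty)$. With $m:=-V'$, for every $c>0$,
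\begin{equation}\label{en}
\A(u_c)=\int_0^cs\,m(s)\,ds\qquad\hbox{and}\qquad\K(u_c)\le\frac{n-1}n\int_0^cs^2\,m(s)\,ds .
\end{equation}
\end{thm}

Formally this is Lemma~\ref{lem:var}, together with the fact that $\partial_su_s$ vanishes off $N_s$. We work with finite increments, so that no information on the free boundaries $\partial N_s$ is needed. We first estimate a single increment.

\begin{lem}\label{lem:inc}
Let $0<a\le r<s$ and $\phi:=u_r-u_s$. Then $0\le\phi\in H^1_0(N_r)$, and
\begin{equation}\label{inc}
\int|\nabla\phi|^2\le\Lambda(s-r)\int\phi,\qquad\|\phi\|_{L^2}\le C_a(s-r),
\end{equation}
where $C_a$ does not depend on $r$ or $s$.
\end{lem}

\begin{proof}
The function $\phi$ is nonnegative and $C^1$, and it vanishes off $N_r$. Hence it lies in $H^1_0(N_r)$. By \eqref{ell} and Lemma~\ref{lem:obs},
$$
\Lambda^{-1}\int|\nabla\phi|^2\le\int\big(Df(\nabla u_r)-Df(\nabla u_s)\big)\cdot\nabla\phi=\int_{N_r}(Lu_s-r)\,\phi\le(s-r)\int\phi .
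$$
By \eqref{contact}, $\phi$ vanishes on the set $M\setminus N_a$ of positive measure. Poincar\'e's inequality gives the second estimate.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:en}}

\medskip

1. The properties of $V$ follow from Lemma~\ref{lem:inc}. Fix $a\in(0,c)$, and divide $[a,c]$ into $j$ intervals of equal length $h$. Let $[r,s]$ be one of them, and set $\phi:=u_r-u_s$ and $v_t:=u_s+t\phi$. In Steps 1 and 2, constants may depend on $u,a,c$, but not on $j$ or on the interval.

The functions $\phi$ are bounded in $W^{2,p}$ and are $O(h)$ in $L^2$. Hence $\|\nabla\phi\|_{L^\infty}\le\omega(h)$, where $\omega(h)\to0$ as $h\to0$. Since $D^2f$ is locally Lipschitz,
$$
|Lv_t-(1-t)Lu_s-tLu_r|\le C\omega(h)\big(|\nabla^2u_s|+|\nabla^2u_r|\big).
$$
The function $(1-t)Lu_s+tLu_r$ is bounded, and on $N_s$ it differs from $s$ by at most $h$. Therefore
$$
\|Lv_t-s\|_{L^4(N_r)}\le C\big(h+\omega(h)+|N_r\setminus N_s|^{1/4}\big).
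$$
The same bound holds for $\|(Lv_t)^2-s^2\|_{L^2(N_r)}$, because $Lv_t$ is bounded in $L^4$. Recall that $\phi$ vanishes off $N_r$, that $\|\phi\|_{L^2}\le Ch$, and that $\int\phi=V(r)-V(s)$. Lemma~\ref{lem:var} now gives
\begin{align*}
\big|\A(u_s)-\A(u_r)-s\,(V(r)-V(s))\big|&\le Ch\big(h+\omega(h)+|N_r\setminus N_s|^{1/4}\big),\\
\K(u_s)-\K(u_r)-\tfrac{n-1}n\,s^2\,(V(r)-V(s))&\le Ch\big(h+\omega(h)+|N_r\setminus N_s|^{1/4}\big).
\end{align*}

\medskip

2. We sum over the $j$ intervals. The sets $N_r\setminus N_s$ are disjoint, so H\"older's inequality gives
$$
h\sum|N_r\setminus N_s|^{1/4}\le h\,j^{3/4}|M|^{1/4}\to0\qquad\hbox{as }j\to\infty .
$$
In the limit we obtain
$$
\A(u_c)-\A(u_a)=\int_a^cs\,m(s)\,ds,\qquad\K(u_c)-\K(u_a)\le\frac{n-1}n\int_a^cs^2m(s)\,ds .
$$

\medskip

3. Since $Lu_a\le a$ and $\int Lu_a=0$, we have $\|Lu_a\|_{L^1}\le2a|M|$. By convexity,
$$
0\le\A(u_a)\le\int Df(\nabla u_a)\cdot\nabla u_a=-\int u_a\,Lu_a\le2a\,|M|\,\|u\|_{L^\infty}.
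$$
Also $|\K(u_a)|\le\|Lu_a\|_{L^\infty}\A(u_a)$. By Lemma~\ref{lem:obs}(3), both quantities tend to zero as $a\to0$, and \eqref{en} follows.
\hfill$\Box$

\begin{rem}
If $\Delta u\le1$ in case (I), then $u_1=u$. Thus \eqref{conj} follows from \eqref{en} and the inequality $s^2\le s$ on $[0,1]$.
\end{rem}

\section{Torsional Rigidity and the Cubic Inequality}\label{sec:mon}

We now improve the constant in \eqref{conj} to the optimal one.

\begin{thm}\label{thm:cubic}
Suppose that $\Ric\ge0$ on $M$ and that $u\in C^2(M)$ satisfies $\Delta u\le1$. Then
$$
\int\Delta u\,|\nabla u|^2\le\frac{2(n-1)}{3n}\int|\nabla u|^2 .
$$
\end{thm}

In view of \eqref{en}, we have to prevent $m$ from concentrating near $s=1$. Proposition~\ref{prop:tor} compares $m$ with a nonincreasing function, and Corollary~\ref{cor:cheb} draws the consequence. Both hold in cases (I) and (II). Let
$$
T(s):=\sup_{\zeta\in H_0^1(N_s)}\Big(2\int\zeta-\int|\nabla\zeta|^2\Big)
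$$
be the torsional rigidity of $N_s$. It is finite by \eqref{contact}, and nonincreasing in $s$ by Lemma~\ref{lem:obs}(1). Optimizing over multiples of $\zeta$ gives
\begin{equation}\label{tor}
\Big(\int\zeta\Big)^2\le T(s)\int|\nabla\zeta|^2\qquad\hbox{for all }\zeta\in H^1_0(N_s).
\end{equation}

\begin{prop}\label{prop:tor}
For a.e.\ $s>0$ we have $T(s)\le m(s)\le\Lambda T(s)$.
\end{prop}

\begin{proof}
Let $0<r<s$ and $\phi:=u_r-u_s$. From \eqref{inc} and \eqref{tor},
\begin{equation}\label{upper}
V(r)-V(s)=\int\phi\le\Lambda(s-r)\,T(r).
\end{equation}
For the lower bound, consider the symmetric tensor $b:=\int_0^1D^2f(\nabla u_s+t\nabla\phi)\,dt$. It satisfies $\Lambda^{-1}I\le b\le I$. Since $N_s\subset N_r$,
$$
-\dv(b\nabla\phi)=Lu_s-Lu_r=s-r\qquad\hbox{in }N_s .
$$
Let $\psi\in H_0^1(N_s)$ solve $-\dv(b\nabla\psi)=1$. As $\phi\ge0$, the function $((s-r)\psi-\phi)^+$ belongs to $H^1_0(N_s)$. Testing both equations with it, we find $\phi\ge(s-r)\psi$. Moreover
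$$
\int\psi=\sup_{\zeta\in H_0^1(N_s)}\Big(2\int\zeta-\int b\nabla\zeta\cdot\nabla\zeta\Big)\ge T(s),
$$
and hence
\begin{equation}\label{lower}
V(r)-V(s)\ge(s-r)\,T(s).
\end{equation}
It remains to divide \eqref{upper} and \eqref{lower} by $s-r$ and let $r\uparrow s$, at a point $s$ where $V$ is differentiable and $T$ is continuous.
\end{proof}

\begin{cor}\label{cor:cheb}
For $0\le a<c$,
$$
\int_a^c(c-s)\,s\,m(s)\,ds\ \ge\ \frac{c-a}{3\Lambda}\int_a^cs\,m(s)\,ds .
$$
\end{cor}

\begin{proof}
The average of $c-s$ over $[a,c]$ with respect to the measure $s\,ds$ is
$$
\frac{(c-a)(c+2a)}{3(c+a)}\ \ge\ \frac{c-a}3 .
$$
Both $c-s$ and $T(s)$ are nonincreasing. Chebyshev's integral inequality therefore gives
$$
\int_a^c(c-s)\,s\,T(s)\,ds\ge\frac{c-a}3\int_a^cs\,T(s)\,ds .
$$
We use $T\le m$ on the left and $T\ge m/\Lambda$ on the right.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:cubic}}

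\medskip

We are in case (I), so $\Lambda=1$, and $u_1=u$ by Lemma~\ref{lem:obs}(1). Corollary~\ref{cor:cheb} with $a=0$ and $c=1$ says that $\int_0^1s^2m\,ds\le\frac23\int_0^1s\,m\,ds$. By Theorem~\ref{thm:en}, $\K(u)\le\frac{2(n-1)}{3n}\A(u)$, which is the claim.
\hfill$\Box$

\section{The Minkowski Inequality and Its Stability}\label{sec:mink}

In this section $\Omega$ is given by \eqref{graph}, and we are in case (II). The letter $C$ and the symbol $O(\cdot)$ involve constants that depend only on $n$. We write
$$
\delta(\Omega):=\int_{\partial\Omega}H^+-Q(\per(\Omega))\qquad\hbox{and}\qquad E:=\int|\nabla u|^2 .
$$

\begin{thm}\label{thm:stab}
There is $\e_1=\e_1(n)>0$ with the following property. If $\e\le\e_1$, $|\Omega|=|B|$ and the barycenter of $\Omega$ is the origin, then
$$
\delta(\Omega)\ge\Big(\frac{n-1}6-C\e^{1/3}\Big)E+(1-C\e)\int_{\partial\Omega}H^- .
$$
\end{thm}

The proof uses the functions $u_s$ for $0<s\le n$. Lemma~\ref{lem:exp} is a rigorous form of \eqref{formal}, in which the cubic term is evaluated at $u_n$. Lemma~\ref{lem:neg} shows that the energy lost in passing from $u$ to $u_n$ is paid for by $H^-$. Lemma~\ref{lem:low} bounds $\int u^2$ by the energy that remains at small $s$, where the cubic term is negligible.

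\medskip

The Euclidean metric is conformal to that of $\Sn\times\R$ through $(x,t)\mapsto e^tx$. Hence the mean curvature and the area element of $\partial\Omega$ are
\begin{equation}\label{geom}
H=e^{-u}g\quad\hbox{and}\quad e^{nu}W,\qquad\hbox{where } W:=\sqrt{1+|\nabla u|^2}\hbox{ and } g:=\frac nW-Lu .
\end{equation}
For any $v$ with $|\nabla v|\le\e$,
\begin{equation}\label{AE}
\frac{1-\e^2}2\int|\nabla v|^2\le\A(v)\le\frac12\int|\nabla v|^2 .
\end{equation}
Comparing $u_s$ with $u$ in Definition~\ref{def:obs}, we also have
\begin{equation}\label{min}
\A(u_s)+sV(s)\le\A(u).
\end{equation}
The next three lemmas are stated under the hypotheses of Theorem~\ref{thm:stab}. The normalization means that $\int e^{(n+1)u}=\sigma$ and $\int e^{(n+2)u}x=0$. Thus $|\int u|+|\int ux|\le C\int u^2$. Let $\Pi$ be the $L^2$-projection onto spherical harmonics of degree at least two. Then
\begin{equation}\label{gap}
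\|u-\Pi u\|_{L^2}\le C\e\|u\|_{L^2},\qquad\hbox{while}\qquad\|\Pi v\|_{L^2}^2\le\frac1{2(n+1)}\int|\nabla v|^2\ \hbox{ for all }v\in H^1(\Sn).
\end{equation}
In particular $\int u^2\le E$ if $\e_1$ is small.

\begin{lem}\label{lem:exp}
Let $\Gamma:=\frac{n-1}n\int_0^n(n-s)\,s\,m(s)\,ds$. Then
$$
\delta(\Omega)\ge\Gamma-\frac{n(n-1)}2\int u^2-\big(\A(u)-\A(u_n)\big)+(1-C\e)\int g^--C\e E .
$$
\end{lem}

\begin{proof}
1. By \eqref{geom},
\begin{equation}\label{split}
\int_{\partial\Omega}H^+=\int e^{(n-1)u}g+\int e^{(n-1)u}\big(g^-+g^+(W-1)\big).
\end{equation}
An integration by parts gives
\begin{equation}\label{first}
\int e^{(n-1)u}g=\int e^{(n-1)u}\,\frac{n+(n-1)|\nabla u|^2}W=n\int e^{(n-1)u}+(n-2)\A(u)+O(\e E).
\end{equation}

\medskip

2. Set $W_n:=\sqrt{1+|\nabla u_n|^2}$ and $g_n:=n/W_n-Lu_n$. By Lemma~\ref{lem:obs}(4), we have $g_n\le0$ a.e.\ in $N_n$, while $g_n=g$ and $W_n=W$ a.e.\ off $N_n$. Using Theorem~\ref{thm:en},
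\begin{align*}
\int g^+(W-1)\ \ge\ \int g_n(W_n-1)\ &\ge\ n\A(u_n)-\K(u_n)-C\e^2E\\
&\ge\ \A(u_n)+\Gamma-C\e^2E .
\end{align*}
Here $0\le\A(u_n)+\Gamma\le n\A(u_n)\le nE$. The last integrand in \eqref{split} is nonnegative and $e^{(n-1)u}\ge1-C\e$, so
\begin{equation}\label{second}
\int e^{(n-1)u}\big(g^-+g^+(W-1)\big)\ge(1-C\e)\int g^-+\A(u_n)+\Gamma-C\e E .
\end{equation}

\medskip

3. The function $Q$ is concave, with $Q(\sigma)=n\sigma$ and $Q'(\sigma)=n-1$. Therefore
\begin{equation}\label{third}
Q(\per(\Omega))\le\sigma+(n-1)\per(\Omega)=\sigma+(n-1)\int e^{nu}+(n-1)\A(u)+O(\e E).
\end{equation}
We conclude from \eqref{split}--\eqref{third} and the expansion
$$
ne^{(n-1)u}-(n-1)e^{nu}-1=-\frac{n(n-1)}2u^2+O(\e u^2).\qedhere
$$
\end{proof}

\begin{lem}\label{lem:neg}
We have $0\le\A(u)-\A(u_n)\le2\e\int g^-+\e^2E$.
\end{lem}

\begin{proof}
The first inequality is contained in \eqref{min}. For $v=u$ and $v=u_n$ let
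$$
\B(v):=\int\frac{|\nabla v|^2}{\sqrt{1+|\nabla v|^2}}=\int(\e-v)\,Lv .
$$
The identity $2(w-1)-(w-w^{-1})=(w-1)^2/w$ shows that $0\le2\A(v)-\B(v)\le\e^2\A(v)$. Note also that $0\le\e-u\le2\e$ and $Lu-n\le-g\le g^-$. By Lemma~\ref{lem:obs}(4) and \eqref{min},
$$
\B(u)-\B(u_n)=\int_{N_n}(\e-u)(Lu-n)+nV(n)\le2\e\int g^-+\A(u)-\A(u_n).
$$
The left side is at least $2(\A(u)-\A(u_n))-\e^2E$, and the claim follows.
\end{proof}

\begin{lem}\label{lem:low}
For $a\in[\e,1]$ we have $\displaystyle\int u^2\le\frac{\A(u_a)}{n+1}+C\sqrt{\e/a}\;E$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:obs}(1), $0\le u_a-u\le2\e$. Hence \eqref{min} gives
$$
\|u_a-u\|^2_{L^2}\le2\e V(a)\le\frac{\e}{a}E .
$$
Combining this with \eqref{gap} and \eqref{AE}, we get
$$
\|u\|_{L^2}\le\|\Pi u_a\|_{L^2}+\|u_a-u\|_{L^2}+\|u-\Pi u\|_{L^2}\le\Big(\frac{\A(u_a)}{n+1}\Big)^{1/2}+C\Big(\frac{\e}{a}E\Big)^{1/2}.
$$
We square this and use $\A(u_a)\le E$.
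\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:stab}}

\medskip

Let $a:=\e^{1/3}$, and split the integral defining $\Gamma$ at $s=a$. On $[0,a]$ we use $n-s\ge n-a$, and on $[a,n]$ we use Corollary~\ref{cor:cheb}. By Theorem~\ref{thm:en},
\begin{align*}
\Gamma&\ge(n-1)\Big(1-\frac an\Big)\Big(\A(u_a)+\frac{\A(u_n)-\A(u_a)}{3\Lambda}\Big)\\
&\ge(n-1)\Big(\frac23\A(u_a)+\frac13\A(u_n)\Big)-C\e^{1/3}E .
\end{align*}
On the other hand, Lemma~\ref{lem:low} gives
$$
\frac{n(n-1)}2\int u^2\le\frac{n-1}2\A(u_a)+C\e^{1/3}E .
$$
We insert these two bounds in Lemma~\ref{lem:exp}. Since $\frac23>\frac12$, the terms with $\A(u_a)$ can be dropped, and
$$
\delta(\Omega)\ge\frac{n-1}3\A(u)-\frac{n+2}3\big(\A(u)-\A(u_n)\big)+(1-C\e)\int g^--C\e^{1/3}E .
$$
The theorem now follows from Lemma~\ref{lem:neg}, from \eqref{AE}, and from the bound $\int g^-\ge(1-C\e)\int_{\partial\Omega}H^-$ given by \eqref{geom}.
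\hfill$\Box$

\medskip

Removing the normalization, we find that the Minkowski deficit controls the isoperimetric deficit.

\begin{cor}\label{cor:mink}
There is $\e_0=\e_0(n)\in(0,\e_1]$ such that every set \eqref{graph} with $\e\le\e_0$ satisfies
$$
\int_{\partial\Omega}H^+-Q(\per(\Omega))\ \ge\ \Big(\frac{n-1}3-C\e^{1/3}\Big)\frac{\per(\Omega)-\per(B_R)}R\ \ge\ 0,
$$
where $B_R$ is a ball of radius $R$ with $|B_R|=|\Omega|$. The left side vanishes only if $\Omega$ is a ball.
\end{cor}

\begin{proof}
Both sides are translation invariant and homogeneous of degree $n-1$. The barycenter of $\Omega$ is $O(\e)$, we have $R=1+O(\e)$, and the normal of $\partial\Omega$ is within $O(\e)$ of the radial direction. After a translation and a dilation, $\Omega$ is therefore normalized as in Theorem~\ref{thm:stab}, and is still of the form \eqref{graph} with $C\e$ in place of $\e$. Then $\int e^{nu}\le\sigma$ by H\"older's inequality, so
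$$
0\le\per(\Omega)-\sigma\le\int e^{nu}(W-1)\le\frac{1+C\e}2E .
$$
Theorem~\ref{thm:stab} gives the inequality. It also shows that $E=0$ whenever $\delta(\Omega)=0$.
\end{proof}

\appendix

\section{Examples for the Optimal Constants}\label{ap:ex}

This appendix proves Theorem~\ref{main}(c). Both examples come from one radial profile. Given $\kappa>0$, let $\chi:[0,\infty)\to[0,1]$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[1+\kappa,\infty)$. Let $U\in C_c^\infty(\R^n)$ be the radial function with $U'(r)=r\chi(r)/n$. Then
$$
\Delta U=\chi+\frac{r\chi'}n\le1 .
$$
An integration by parts in $r$ gives
$$
\int_0^\infty\Big(U''+\frac{n-1}rU'\Big)(U')^2r^{n-1}dr=\frac{2(n-1)}3\int_0^\infty(U')^3r^{n-2}dr=\frac{2(n-1)}{3n}\int_0^\infty\chi\,(U')^2r^{n-1}dr .
$$
Consequently
\begin{equation}\label{q}
q_\kappa:=\frac{\int_{\R^n}\Delta U\,|\nabla U|^2}{\int_{\R^n}|\nabla U|^2}\ \to\ \frac{2(n-1)}{3n}\qquad\hbox{as }\kappa\to0 .
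\end{equation}

\begin{ex}\label{ex:1}
In normal coordinates $y$ around a point of $M$, let $U_\rho(y):=\rho^2U(y/\rho)$, extended by zero. As $\rho\to0$ we have $\Delta_MU_\rho=(\Delta U)(y/\rho)+o(1)$ uniformly. Fix $\theta\in(0,1)$. For small $\rho$ the function $u:=\theta U_\rho$ satisfies $\Delta u\le1$, and
$$
\frac{\int\Delta u\,|\nabla u|^2}{\int|\nabla u|^2}\to\theta q_\kappa\qquad\hbox{as }\rho\to0 .
$$
Letting $\theta\to1$ and $\kappa\to0$, we see that the constant in Theorem~\ref{thm:cubic} cannot be lowered.
\end{ex}

\begin{ex}\label{ex:2}
On $M=\Sn$, with $\theta$ and $U_\rho$ as above, let
$$
u:=\theta nU_\rho+\alpha+\beta\cdot x .
$$
Since $\int|U_\rho|=O(\rho^{n+2})$, the inverse function theorem provides $\alpha\in\R$ and $\beta\in\R^{n+1}$ of size $O(\rho^{n+2})$ for which $\Omega$ is normalized as in Theorem~\ref{thm:stab}. Here the implied constants may depend on $\theta$ and $\kappa$. As $\rho\to0$ we have $\|u\|_{C^1}=O(\rho)$, the Hessian of $u$ stays bounded, $E$ is comparable to $\rho^{n+2}$, and $\int u^2=o(E)$. Moreover $g\ge n(1-\theta)-o(1)$, so $\Omega$ is mean convex for small $\rho$.

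Since $g$ is bounded, \eqref{split} and \eqref{first} give
$$
\int_{\partial\Omega}H=n\int e^{(n-1)u}+(n-1)E-\frac12\int\Delta u\,|\nabla u|^2+o(E).
$$
The volume normalization gives $\int u=o(E)$. Hence $\int e^{(n-1)u}=\sigma+o(E)$ and $\per(\Omega)=\sigma+\frac12E+o(E)$, so that $Q(\per(\Omega))=n\sigma+\frac{n-1}2E+o(E)$. We arrive at
$$
\frac{\delta(\Omega)}E\to\frac{n-1-\theta nq_\kappa}2\qquad\hbox{as }\rho\to0 .
$$
By \eqref{q}, this tends to $\frac{n-1}6$ as $\theta\to1$ and $\kappa\to0$. Thus neither the constant $\frac{n-1}6$ in Theorem~\ref{thm:stab} nor the constant $\frac{n-1}3$ in Corollary~\ref{cor:mink} can be increased.
\end{ex}

\end{document}
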